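# A short proof of the Klep–Schweighofer theorem without real von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klep and Schweighofer showed that Connes' embedding conjecture is equivalent to the existence of sum-of-squares certificates for trace-positive noncommutative polynomials, over ℂ or over ℝ. Their proof of the real case had a gap, which was later filled using real von Neumann algebras. We give a short, self-contained proof of the full theorem. One polynomial substitution replaces the real operator theory, and one recursion produces the factor to which the conjecture is applied.

## 1. Introduction

### The theorem

Let $\mathbb K\in\{\mathbb R,\mathbb C\}$. The free algebra $\mathbb K\langle X\rangle=\mathbb K\langle X_1,\dots,X_n\rangle$ carries the involution $*$ that conjugates coefficients and reverses words. A polynomial $f$ is *Hermitian* if $f=f^*$.

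Let $M_{\mathbb K}$ be the quadratic module generated by the $1-X_j^2$. It consists of the finite sums of polynomials $p^*p$ and $p^*(1-X_j^2)p$ with $p\in\mathbb K\langle X\rangle$. Write $f\sim g$ if $f-g$ is a sum of commutators.

Throughout, a **tuple** is a finite tuple of self-adjoint contractions, and $\operatorname{tr}$ is the normalized matrix trace. Consider two conditions on $f\in\mathbb K\langle X\rangle$:

- **(P)** $\operatorname{tr}f(A)\ge0$ for every $s\ge1$ and every tuple $A$ in $\mathbb K^{s\times s}$.
- **(C)** For every $\varepsilon>0$ there is $q\in M_{\mathbb K}$ with $f+\varepsilon\sim q$.

Let $(\mathcal R,\tau_0)$ be the hyperfinite II₁ factor. An *embedding* is a trace-preserving $*$-homomorphism.

**Theorem** ([KS, Theorem 1.6], with the correction in [BDKS]). *The following are equivalent.*

**(i)** *For every free ultrafilter $\omega$ on $\mathbb N$, every separable II₁ factor embeds in $\mathcal R^\omega$.*

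**(ii)** *For every $n$, conditions (P) and (C) are equivalent for all $f\in\mathbb C\langle X\rangle$ when $\mathbb K=\mathbb C$, and for all Hermitian $f\in\mathbb R\langle X\rangle$ when $\mathbb K=\mathbb R$.*

**(iii)** *For $\mathbb K=\mathbb R$ and every $n$, condition (P) implies (C) for all Hermitian $f\in\mathbb R\langle X\rangle$.*

### Previous proofs

The original proof of (iii)⇒(i) relies on [KS, Proposition 2.3], which is false. Dykema found the gap, and Burgdorf, Dykema, Klep and Schweighofer [BDKS] repaired it by introducing a real version of the embedding conjecture.

Ozawa [O] independently gave a related proof, which is the shortest earlier treatment I know. He develops the theory over both fields and compares real and complex von Neumann algebras. He treats only Hermitian $f$, and leaves the passage between embeddings and moments as routine.

Statement (i) is now known to be false [JNVWY], and Wang and Zhi [WZ] have given an explicit counterexample to (iii). One could therefore prove the equivalence by refuting each statement. Those refutations are much harder than the equivalence itself, and we do not use them.

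### What is new

The theorem is known, and the contribution is the proof. The main new ingredient is Lemma 1, which passes from real to complex trace inequalities by an exact substitution. The table lists the simplifications.

| Step | Earlier proofs | This proof |
|---|---|---|
| Passing from ℝ to ℂ | [BDKS]: the real hyperfinite factor and its ultrapower, a halving theorem for real II₁ algebras, and $\mathcal F\bar\otimes\mathcal F^{\rm op}$. [O]: the real embedding conjecture, realification, and $\mathcal F\oplus\mathcal F^{\rm op}$. | One substitution (Lemma 1) |
| Producing a factor | [KS]: the Helton–McCullough, Eidelheit–Kakutani, Banach–Alaoglu and Krein–Milman theorems, GNS, and direct integrals. [O]: Eidelheit–Kakutani, GNS, and embedding in a factor $(N*\mathcal R)\bar\otimes\mathcal R$. | One recursion and GNS (Lemma 2) |
| Non-Hermitian $f$ | [KS]: the multilinear case, then polarization and induction. | One evaluation (Lemma 3) |

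The other ideas are borrowed, and are proved here in full.

- Separating matrix moments goes back to Hadwin [H] and Rădulescu [R].
- Lemma 2 runs the proof of M. Riesz's extension theorem, always choosing the least admissible value. It is classical that lexicographic minima are extreme points and that extreme traces give factors.
- The cycle of matrix units in Lemma 3, and the last two steps of Section 4, are adapted from [KS].
- The polynomial $H$ in Lemma 1 is, up to a scalar, the counterexample to [KS, Proposition 2.3] given in [BDKS]. Here it repairs the gap that it exposed.

## 2. Background

A *tracial algebra* $(N,\tau)$ is a unital complex C\*-algebra with a tracial state. Put $\|x\|_2=\tau(x^*x)^{1/2}$. The ultrapower $\mathcal R^\omega$ is the quotient of $\ell^\infty(\mathcal R)$ by the sequences with $\lim_\omega\|x_k\|_2=0$. Its trace $\tau_\omega=\lim_\omega\tau_0$ is faithful by construction.

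We use the GNS construction, continuous functional calculus, separation of convex sets in finite dimensions, and two textbook facts [T].

- **(F1)** A factor with a tracial state is a full matrix algebra or a II₁ factor, and its tracial state is unique.
- **(F2)** $\mathcal R$ contains a unital copy of every $\mathbb C^{s\times s}$, and it is generated by an increasing sequence of unital full matrix subalgebras. By Kaplansky's density theorem, every self-adjoint contraction in $\mathcal R$ is a $\|\cdot\|_2$-limit of self-adjoint contractions in their union.

Elements of $M_{\mathbb K}$ take positive values at tuples, and traces vanish on commutators. Hence

$$\text{(C) implies }\ \tau(f(a))\ge0\ \text{ for every tuple $a$ in every tracial algebra.}\tag{1}$$

For contractions $x_j,y_j$ in a tracial algebra, replacing one factor at a time gives

$$|\tau(x_1\cdots x_r)-\tau(y_1\cdots y_r)|\le\sum_j\|x_j-y_j\|_2.\tag{2}$$

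The implication (ii)⇒(iii) is trivial. We prove (iii)⇒(i) and (i)⇒(ii).

## 3. Proof of (iii)⇒(i)

For Hermitian $f\in\mathbb C\langle X\rangle$, put

$$m(f)=\inf\{\operatorname{tr}f(B): B\text{ is a tuple of complex matrices of any size}\}.$$

This number is finite, because every word evaluates to a contraction.

A real Hermitian polynomial sees only the real parts of moments, so it cannot distinguish a tuple from its complex conjugate. We get around this with a substitution $Z$ for which the values of $Z$ and of its conjugate $\bar Z$ can be prescribed independently.

**Lemma 1.** *Assume (iii). Then $\tau(f(a))\ge m(f)$ for every Hermitian $f\in\mathbb C\langle X\rangle$ and every tuple $a$ in a tracial algebra $(N,\tau)$.*

*Proof.* A bar denotes conjugation of the coefficients of a polynomial, or of the entries of a matrix. It preserves products and commutes with $*$. In the variables $X_1,\dots,X_n,Y_1,\dots,Y_n,U,V,W$, define the Hermitian polynomials

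$$H=\frac{UVW-WVU}{2i},\qquad P=\frac{1+H}2,\qquad Q=\frac{1-H}2,\qquad Z_j=PX_jP+QY_jQ.$$

Since $\bar H=-H$, we have $\bar Z_j=QX_jQ+PY_jP$. The polynomial

$$g=f(Z)+\overline{f(Z)}=f(Z)+\bar f(\bar Z)$$

is Hermitian and has real coefficients.

At any tuple, $H$ is a self-adjoint contraction. So is each $Z_j$, because

$$\pm Z_j\le P^2+Q^2=\tfrac12(1+H^2)\le1.$$

For a tuple $D$ of real matrices, the two summands of $g(D)$ are entrywise conjugates. Therefore

$$\operatorname{tr}g(D)=2\operatorname{tr}f(Z(D))\ge2m(f).$$

Apply (iii) to $g-2m(f)$ and then use (1). It follows that $g$ has trace at least $2m(f)$ at every tuple in every tracial algebra.

Now let $B$ be any $n$-tuple in $\mathbb C^{s\times s}$. In $N\otimes\mathbb C^{s\times s}\otimes\mathbb C^{2\times2}$, with the product trace, take $X=a$ in the first factor and $Y=\bar B$ in the second. In the third factor take the Pauli matrices

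$$U=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad V=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad W=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

Then $UVW=i$ and $WVU=-i$, so $P=1$ and $Q=0$. The polynomials $Z_j$ and $\bar Z_j$ thus evaluate to $a_j$ and $\bar B_j$, respectively. Hence $g$ evaluates to $f(a)+\overline{f(B)}$. Since $\operatorname{tr}f(B)$ is real, we obtain

$$\tau(f(a))+\operatorname{tr}f(B)\ge2m(f).$$

Taking the infimum over $B$ proves the lemma. ∎

Assume (iii). Let $(\mathcal F,\tau)$ be a separable II₁ factor and let $\omega$ be a free ultrafilter.

**Approximating moments.** Fix an $n$-tuple $a$ in $\mathcal F$ and $k\ge1$. Let $E$ be the finite-dimensional real space of Hermitian elements of $\mathbb C\langle X\rangle$ of degree at most $k$. Let $K$ be the closure, in the dual of $E$, of the functionals $h\mapsto\operatorname{tr}h(B)$ given by complex matrix tuples $B$.

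If $B$ and $B'$ have sizes $s$ and $s'$, then $(B\otimes1_{s'})\oplus(1_s\otimes B')$ gives the midpoint of their functionals. So the closed set $K$ is convex.

The functional $h\mapsto\tau(h(a))$ lies in $K$. Otherwise separation would give $f\in E$ with $\tau(f(a))<m(f)$, contrary to Lemma 1. The complex span of $E$ contains every word $w$ of length at most $k$. So the numbers $\tau(w(a))$ can be approximated simultaneously by numbers $\operatorname{tr}w(B)$.

**Building the embedding.** Let $S$ be the set of self-adjoint contractions in $\mathcal F$, and choose a $\|\cdot\|_2$-dense sequence $a_1,a_2,\dots$ in $S$. By the previous step and (F2), for each $k$ there is a tuple $(b_{k,1},\dots,b_{k,k})$ in $\mathcal R$ such that

$$|\tau_0(w(b_{k,1},\dots,b_{k,k}))-\tau(w(a_1,\dots,a_k))|<1/k$$

for all words $w$ of length at most $k$.

For $x\in S$, choose an index $j(k,x)\le k$ minimizing $\|a_j-x\|_2$. Then $a_{j(k,x)}\to x$ in $\|\cdot\|_2$. Let $\theta(x)\in\mathcal R^\omega$ be the class of $(b_{k,j(k,x)})_k$. By (2), and because $\omega$ is free,

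$$\tau_\omega\big(p(\theta(x_1),\dots,\theta(x_r))\big)=\tau\big(p(x_1,\dots,x_r)\big)$$

for all $x_1,\dots,x_r\in S$ and every polynomial $p$. Apply this identity to $p^*p$. Since $\tau_\omega$ is faithful, the rule

$$p(x_1,\dots,x_r)\longmapsto p(\theta(x_1),\dots,\theta(x_r))$$

is well defined. It is a trace-preserving $*$-homomorphism, and its domain is all of $\mathcal F$ because $S$ spans $\mathcal F$. This proves (i). ∎

## 4. Proof of (i)⇒(ii)

Let $\mathcal C$ be the convex cone of Hermitian $h\in\mathbb C\langle X\rangle$ such that $h\sim q$ for some $q\in M_{\mathbb C}$. Evaluating at $0$ shows that the constants in $\mathcal C$ are exactly the nonnegative ones. The next two lemmas do not assume (i).

**Lemma 2.** *For every Hermitian $f\in\mathbb C\langle X\rangle$ there are a separable factor $N$, a tracial state $\tau$ on $N$, and a tuple $a$ in $N$ such that*

$$\tau(f(a))=\sup\{t\in\mathbb R:f-t\in\mathcal C\}.$$

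*Proof.* If $f$ is constant, take $N=\mathbb C$. Assume that $f$ is not constant.

*Step 1: for every Hermitian $h$ there is a real $r$ with $r\pm h\in\mathcal C$.* For a word $w$ and $c\in\mathbb C$, we have

$$1-(X_jw)^*(X_jw)=(1-w^*w)+w^*(1-X_j^2)w,$$

$$1+|c|^2+cw+\bar cw^*=(\bar c+w)^*(\bar c+w)+(1-w^*w).$$

The first identity gives $1-w^*w\in M_{\mathbb C}$, by induction on the length of $w$. The second then gives the claim, since $h$ and $-h$ are sums of terms $cw+\bar cw^*$.

*Step 2: the recursion.* Choose a real basis $h_0=1,\ h_1=f,\ h_2,\dots$ of the Hermitian polynomials, and let $E_k$ be the real span of $h_0,\dots,h_k$. Define a linear functional $L$ by $L(1)=1$ and

$$L(h_k)=\sup\{L(v):v\in E_{k-1},\ h_k-v\in\mathcal C\}\qquad(k\ge1).\tag{3}$$

In particular, $L(f)$ is the supremum in the lemma.

We check by induction that $L$ is finite on $E_k$ and nonnegative on $\mathcal C\cap E_k$. This is clear for $k=0$. Let $k\ge1$, and suppose that $v,v'\in E_{k-1}$ satisfy $h_k-v\in\mathcal C$ and $v'-h_k\in\mathcal C$. Such $v,v'$ exist by Step 1. Adding gives $v'-v\in\mathcal C$, so $L(v)\le L(v')$. Therefore (3) is finite, and

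$$L(v)\le L(h_k)\le L(v')$$

for all such $v,v'$. Every element of $\mathcal C\cap E_k$ outside $E_{k-1}$ is a positive multiple of some such $h_k-v$ or $v'-h_k$. This completes the induction.

The functional $L$ is extreme in the following sense. Suppose that $L=tL_1+(1-t)L_2$, where $0<t<1$ and each $L_j$ is linear, nonnegative on $\mathcal C$, and satisfies $L_j(1)=1$. Then $L_1=L_2=L$. Indeed, if all three agree on $E_{k-1}$, then (3) gives $L_j(h_k)\ge L(h_k)$ for $j=1,2$, which forces equality.

*Step 3: the factor.* Extend $L$ complex-linearly to $\mathbb C\langle X\rangle$. For Hermitian $p,q$, both $\pm i(pq-qp)$ lie in $\mathcal C$, so $L(pq)=L(qp)$. By bilinearity this holds for all $p,q$. Also,

$$0\le L(p^*X_j^2p)\le L(p^*p).$$

The GNS construction therefore gives a separable Hilbert space, a tuple $a$ of operators on it, and a cyclic unit vector $\xi$ with $L(p)=\langle p(a)\xi,\xi\rangle$. Let $N$ be the von Neumann algebra generated by $a$. The state $\tau(x)=\langle x\xi,\xi\rangle$ is tracial on $N$, because multiplication is separately weakly continuous.

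Suppose that $z\ne0,1$ is a central projection of $N$. Since $\xi$ is cyclic, both $z\xi$ and $(1-z)\xi$ are nonzero. So $t=\tau(z)$ lies in $(0,1)$. The functionals

$$L_1(p)=\frac{\tau(zp(a))}{t},\qquad L_2(p)=\frac{\tau((1-z)p(a))}{1-t}$$

come from tracial states on $N$, so they are nonnegative on $\mathcal C$. Extremality gives $L_1=L$. This says that $(z-t)\xi$ is orthogonal to every $p(a)\xi$, so $z\xi=t\xi$. But a projection has no eigenvalue in $(0,1)$. Hence $N$ is a factor. ∎

**Lemma 3.** *If $h\in\mathbb C\langle X\rangle$ has trace zero at every complex matrix tuple, then $h\sim0$.*

*Proof.* A real basis of the self-adjoint $s\times s$ matrices is a complex basis of $\mathbb C^{s\times s}$. In these coordinates, $\operatorname{tr}h(A)$ is a polynomial that vanishes at all real points near $0$, so it is the zero polynomial. Thus each homogeneous part of $h$ has trace zero at arbitrary complex matrices. The constant part is zero, so we may assume that $h$ is homogeneous of degree $d\ge1$.

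Fix a word $w=X_{j_1}\cdots X_{j_d}$. Using $d\times d$ matrix units with indices modulo $d$, put

$$A_j=\sum_{k:\,j_k=j}e_{k,k+1}.$$

For a word $v$ of length $d$, the $(k,k)$ entry of $v(A)$ is $1$ if $v=X_{j_k}X_{j_{k+1}}\cdots X_{j_{k+d-1}}$, and is $0$ otherwise. So $\operatorname{tr}v(A)=\operatorname{tr}w(A)>0$ if $v$ is a cyclic rotation of $w$, and $\operatorname{tr}v(A)=0$ otherwise.

Hence the coefficients of $h$ sum to zero on each rotation class. Two words in the same class differ by a commutator, so $h\sim0$. ∎

Now assume (i). By (1), condition (C) always implies (P). It remains to prove the converse over each field.

**The complex case.** Let $f\in\mathbb C\langle X\rangle$ satisfy (P). Its matrix traces are real, so Lemma 3 gives $f-f^*\sim0$. Replacing $f$ by $(f+f^*)/2$, we may assume that $f$ is Hermitian.

By (F2) and (2), $f$ has nonnegative trace at every tuple in $\mathcal R$. Every self-adjoint contraction in $\mathcal R^\omega$ is represented by a sequence of self-adjoint contractions: take a self-adjoint representative and apply the function $t\mapsto\max(-1,\min(1,t))$. So $f$ has nonnegative trace at every tuple in $\mathcal R^\omega$. By (i), the same holds in every separable II₁ factor.

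By (F1), the factor in Lemma 2 is either such a factor or a matrix algebra. In both cases,

$$\sup\{t:f-t\in\mathcal C\}=\tau(f(a))\ge0.$$

Given $\varepsilon>0$, choose $t>-\varepsilon$ with $f-t\in\mathcal C$. Then $f+\varepsilon=(f-t)+(t+\varepsilon)\in\mathcal C$. This is (C).

**The real case.** Let $f\in\mathbb R\langle X\rangle$ be Hermitian and satisfy (P) over $\mathbb R$. A complex matrix tuple $A$ on $\mathbb C^s$ is also a real matrix tuple $A_{\mathbb R}$ on $\mathbb R^{2s}$, and

$$\operatorname{tr}f(A)=\operatorname{Re}\operatorname{tr}f(A)=\operatorname{tr}f(A_{\mathbb R})\ge0.$$

By the complex case, $f+\varepsilon$ is an element of $M_{\mathbb C}$ plus a sum of commutators. Take real parts of all coefficients in this identity. For real polynomials $p,q$ and $u\in\{1,1-X_1^2,\dots,1-X_n^2\}$, the real part of $(p+iq)^*u(p+iq)$ is $p^*up+q^*uq\in M_{\mathbb R}$. The real part of a commutator is a sum of two real commutators. So (C) holds over $\mathbb R$.

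This proves (ii) and completes the proof of the theorem. ∎
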